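# Szegő asymptotics for rational, meromorphic and Padé approximants to complex Cauchy transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yattselev proved strong asymptotics for meromorphic and multipoint Padé approximants to a rational perturbation of a complex Cauchy transform. He assumed a Dini-continuous density, up to a few weak zeros, with an argument of bounded variation. We assume only the Szegő condition and that the argument lies at uniform distance less than π/2 from a continuous function. Both conditions are sharp. We treat every exponent $0<p\le\infty$, rational as well as meromorphic approximation, and every asymptotically optimal sequence. We also prove that best meromorphic approximants of large degree are unique, as are critical points when $p\ge2$.

## 1. Introduction

Let $\Delta=[d_1,d_2]$, let $\omega$ be its arcsine distribution, and let
$$f(z)=\int\frac{d\mu(t)}{z-t}+\frac{P(z)}{q(z)},\qquad d\mu=\dot\mu\,d\omega+d\mu_s .$$
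Here $\mu$ is a complex measure on $\Delta$ with singular part $\mu_s$. The polynomials $P,q$ are coprime, $\deg P<\deg q=m$, and the zero set $Z$ of $q$ misses $\Delta$. The case $m=0$, $P=0$ is allowed.

Let $\lambda$ be normalized arclength on the unit circle $\mathbb T$, and write $\|\cdot\|_p$ for the $L^p(\lambda)$ (quasi)norm. Let $H^p_n$ consist of the quotients $h/\beta$, where $h\in H^p(\mathbb D)$ and $\beta$ is a Blaschke product of degree at most $n$. Except when discussing Padé approximants, we assume $\Delta\cup Z\subset\mathbb D$. Put
$$\sigma_{n,p}=\inf\{\|f-g\|_p:\ g\in H^p_n\}.$$

### 1.1 Known results

* For **positive** measures in the Szegő class and $m=0$, sharp asymptotics are due to Baratchart, Stahl and Wielonsky [BSW1] for $p=2$, and to Baratchart, Prokhorov and Saff [BPS] for $1\le p\le\infty$. For the associated orthogonal polynomials with positive varying weights, see [St, DY].
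* For **complex** measures, the best strong asymptotics for meromorphic approximants that I know are Yattselev's [Y]. They concern irreducible critical points and $2\le p\le\infty$. They require $\mu_s=0$ and $\dot\mu=h\,|t-d_1|^{\alpha_1}|t-d_2|^{\alpha_2}$, where $0\le\alpha_i<1/2$ and $h$ is Dini-continuous and zero-free, with argument of bounded variation. Finitely many interior zeros of small order are allowed for $p=2$ and for Padé approximants. Smoother $h$ permits other Jacobi exponents [BY2].
* For rougher complex measures whose argument has bounded variation, convergence in capacity is known [BY3]. The general results of [BSY] on optimal approximants are on the $n$-th root scale.
* For **Padé approximants** with $m=0$, strong asymptotics for Dini-continuous and smooth Jacobi-type densities are in [BY1, BY2]. Magnus [M] proved convergence of classical Padé approximants when the weight is an a.e. positive function times a continuous zero-free one.
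* **Uniqueness** for large $n$ is known for $p=2$ in two cases: positive Szegő measures [BSW2], and zero-free Dini-continuous densities with argument of bounded variation [BY4]. For $p=\infty$, uniqueness is part of the Adamyan–Arov–Krein (AAK) theorem.

### 1.2 The class of measures

**Definition.** We write $\mu\in\mathcal S$ if

* **(S1)** $\int\log|\dot\mu|\,d\omega>-\infty$;
* **(S2)** $d\mu=e^{i\theta}d|\mu|$, where $\theta$ is a real Borel function and $\sup_\Delta|\theta-\theta_0|<\pi/2$ for some continuous real $\theta_0$.

Condition (S2) is the local sectoriality familiar from Toeplitz operator theory. The class contains all positive Szegő measures and all measures considered in [Y]. It allows singular parts, infinitely many zeros, zeros of any order, arbitrary continuous arguments, and jumps of the argument smaller than $\pi$.

We put $\log\dot\mu=\log|\dot\mu|+i\theta$. If $F$ is continuous and zero-free on $\Delta$, then $F\mu\in\mathcal S$, and we use a continuous branch of $\log F$. Approximating a large multiple of $e^{-i\theta_0}/F$ gives a polynomial $\phi$ such that
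$$\operatorname{Re}(\phi\tilde Fe^{i\theta})\ge1\ \text{ on }\Delta\quad\text{for all $\tilde F$ uniformly close to }F. \tag{1}$$

### 1.3 Results

Write
$$F^\#(z)=\overline{F(\bar z)},\qquad F^*(z)=\overline{F(1/\bar z)},\qquad F^\dagger(z)=F^*(z)/z .$$
For a set $K$, let $K^*$ be its reflection in $\mathbb T$. Put
$$w=\sqrt{(z-d_1)(z-d_2)}\sim z,\qquad b=\frac{q}{z^mq^*},\qquad G=\frac{\gamma}{\sqrt{(1-d_1z)(1-d_2z)}},$$
where $G(0)=\gamma>0$ is chosen so that $\|G\|_2=1$. Then $G^\dagger=\gamma/w$.

Let $\varphi$ map $\Omega=\overline{\mathbb C}\setminus(\Delta\cup\Delta^*)$ conformally onto $\{\rho<|\zeta|<1/\rho\}$, with $\varphi(1)=1$ and $|\varphi|=\rho$ on $\Delta$. Classically, $\varphi^*=1/\varphi$ and $\varphi'/\varphi=GG^\dagger$; see [Y, §2]. The condenser equilibrium measures are $d\omega_\Delta=\gamma G\,d\omega$ and $d\omega_{\mathbb T}=|G|^2d\lambda$.

For $W$ holomorphic and zero-free in $\mathbb D$, expand
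$$\log(\gamma^{-1}WGb^2\dot\mu)\big(\varphi^{-1}(\rho\xi)\big)\sim\sum_{k\in\mathbb Z}\ell_k\xi^k,\qquad \xi\in\mathbb T .$$
Here $\ell_{-k}=\ell_k$. Define
$$M_W=e^{\ell_0},\qquad \delta_k=\frac{\ell_k+\rho^{2k}\bar\ell_k}{1-\rho^{4k}},\qquad S_W=\exp\sum_{k\ge1}\rho^k\big(\delta_k\varphi^{-k}-\bar\delta_k\varphi^k\big). \tag{2}$$
The function $S_W$ is holomorphic in $\Omega$, and $S_W^*=1/S_W$. Both $M_W$ and $S_W$ depend continuously on $W$.

Given $p$, let $W_p=G^{-2/p}$, $M=M_{W_p}$, $S=S_{W_p}$, and
$$\varepsilon_n=2|M|\rho^{2(n-m)},\qquad \mathcal E_n=2M\,\frac{G^\dagger}{W_pG}\,\frac{S^2}{b^2}\Big(\frac\rho\varphi\Big)^{2(n-m)}. \tag{3}$$

**Theorem 1.** *Let $\mu\in\mathcal S$ and $0<p\le\infty$.*

**(a)** *We have $\sigma_{n,p}=(1+o(1))\varepsilon_n$. The same holds for the error of best approximation by rational functions of degree at most $n$ with poles in $\mathbb D$.*

**(b)** *Let $g_n\in H^p_n$ be any sequence with $\|f-g_n\|_p\le(1+o(1))\varepsilon_n$. Then*
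$$f-g_n=(1+o(1))\,\mathcal E_n\quad\text{locally uniformly in }\mathbb D\setminus(\Delta\cup Z). \tag{4}$$
*For large $n$, $g_n$ has exactly $n$ poles in $\mathbb D$. Their Blaschke product, with a suitable unimodular factor, satisfies*
$$\beta_n=(1+o(1))\,b\,\varphi^{n-m}/S\quad\text{locally uniformly in }\Omega\setminus(Z\cup Z^*). \tag{5}$$

**(c)** *For large $n$ there is at most one best approximant in $H^p_n$. If $p\ge2$, every critical point of large order $n$ is the best approximant. For best approximants, (4) holds uniformly on compact subsets of $\overline{\mathbb D}\setminus(\Delta\cup Z)$.*

Critical points are meant in the sense of [BS, Y]. We use two facts from [BS] for $p\ge2$; see also [Y, §§3, 6]. First, best approximants exist. Second, by [BS, Prop. 9.1], every critical point of order $n$ has the form
$$g_n=\frac{\mathbb P_+(fv)}v,\qquad v=\beta G_n^{1-2/p},\qquad \mathbb P_-(fv)=\sigma\,(\beta IG_n)^\dagger . \tag{6}$$
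Here $\mathbb P_\pm$ are the Riesz projections, $\sigma>0$, $\beta$ is a Blaschke product of degree $n$, $I$ is inner, and $G_n$ is outer with $\|G_n\|_2=1$ and $G_n(0)>0$.

For Padé approximation, let $J(x)=\frac{d_1+d_2}2+\frac{d_2-d_1}4(x+x^{-1})$, with inverse $\psi:\overline{\mathbb C}\setminus\Delta\to\mathbb D$. Let $E_n$ be a multiset of $2n$ nodes in $\overline{\mathbb C}\setminus(\Delta\cup Z)$, and let $v_n$ be a polynomial whose zeros are the finite nodes. The approximant $\Pi_n=p_n/q_n$, with $\deg p_n,\deg q_n\le n$ and $q_n\not\equiv0$, is defined by requiring $(q_nf-p_n)/v_n$ to be holomorphic off $\Delta\cup Z$ and $O(z^{-n-1})$ at infinity. Counting multiplicities, put
$$r_n=\prod_{e\in E_n}\frac{\psi-\psi(e)}{1-\psi(e)\psi},\qquad r_q=\prod_{q(\eta)=0}\frac{\psi-\psi(\eta)}{1-\psi(\eta)\psi},\qquad D=\exp\Big(\frac w2\int\frac{\log\dot\mu(t)}{z-t}\,d\omega(t)\Big).$$
We assume:

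**(N)** $\sum_{e\in E_n}(1-|\psi(e)|)\to\infty$; the boundary values of $r_n$ on $\Delta$ are uniformly bounded; and the functions $v_n/|v_n|$ are equicontinuous on $\Delta$.

For conjugate-symmetric schemes only the first condition is a restriction, and nodes may approach $\Delta$ or $Z$. Every admissible scheme of [Y] satisfies (N); see §6.

**Theorem 2.** *If $\mu\in\mathcal S$ and (N) holds, then*
$$f-\Pi_n=(2+o(1))\frac{D^2r_n}{w\,r_q^2}\longrightarrow0\quad\text{locally uniformly in }\overline{\mathbb C}\setminus(\Delta\cup Z). \tag{7}$$
*Each $\eta\in Z$ attracts as many poles of $\Pi_n$ as its multiplicity. The other poles tend to $\Delta$.*

**Corollary 3.** *Let $\eta\in Z$ have multiplicity $l$, and put $C_n=\lim_{z\to\eta}(z-\eta)^l\mathcal E_n/f$. In Theorem 1(b), the $l$ poles of $g_n$ near $\eta$ are $\eta+(1+o(1))\zeta$, where $\zeta$ runs over the $l$-th roots of $-C_n$. If the nodes stay away from $\eta$, the same holds for $\Pi_n$, with $\mathcal E_n$ replaced by $2D^2r_n/(wr_q^2)$.*

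**Proposition 4 (sharpness).** *If a complex measure on $\Delta$ violates (S1), then $\liminf\rho^{-2n}\sigma_{n,p}=0$ for every $p$. If "$<\pi/2$" is replaced by "$\le\pi/2$" in (S2), then Theorems 1 and 2 become false.*

**What is new.** Theorems 1 and 2 remove from [Y] the continuity, bounded variation and absolute continuity hypotheses, and the restrictions on zeros beyond (S1). The $n$-dependent Szegő functions of [Y], defined through the unknown poles, are replaced by the explicit function $S$. To my knowledge, the range $p<1$, part (b) for arbitrary asymptotically optimal sequences, and uniqueness for $p\ne2,\infty$ are new even for positive measures.

We give no rate for the $o(1)$ terms. We also do not treat the analytic arcs of [BY1, BY2], whose schemes need no equicontinuity.

The method is compactness. Inequality (1) gives a priori bounds, and a single boundary lemma identifies all limit points.

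## 2. A boundary lemma

We use standard Hardy space theory [Ga]. The Smirnov class is denoted by $N^+$. Outer functions and their powers are normalized to be positive at $0$.

For $F\in N^+$, let $O_t$ be the outer function with modulus $\min(1,t/|F|)$. Then $O_tF\in H^\infty$ and $|O_t|\le1$. As $t\to\infty$ we have $O_t(0)\to1$, hence $O_t\to1$ in $H^2$. We call the $O_t$ the *truncations* for $F$.

Besides $z=J(x)$, we use the coordinate $x=\rho/\varphi(z)$, with inverse $z=\chi(x)$. It takes $\mathbb T$ to $|x|=\rho$ and the two sides of $\Delta$ to $|x|=1$. By reflection, $\chi$ extends across $|x|=1$ with $\chi(1/x)=\chi(x)$. The function $x^l+x^{-l}$ is continuous across $\Delta$, so it is holomorphic in $z$ near $\overline{\mathbb D}$.

If $F$ is holomorphic near $\overline{\mathbb D}$, then $F\circ\chi$ has the same mean on $|x|=\rho$ as on $|x|=1$. Applying this to dilates of $\log O$ gives
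$$\int\log|O|\,d\omega_\Delta=\int\log|O|\,d\omega_{\mathbb T}\qquad(O\text{ outer}). \tag{8}$$

The *lift* of a measure on $\Delta$ by $J$ or $\chi$ is the conjugation-invariant measure on $|x|=1$ having that measure as its image. The lift of $\omega$ by $J$, and of $\omega_\Delta$ by $\chi$, is $\lambda$.

**Lemma 5.** *Let $\nu$ be a lift of a measure in $\mathcal S$, and let $\nu'$ be the density of its absolutely continuous part. Let $\ell_k$ be the Fourier coefficients of $\log\nu'$, and put*
$$D_\nu(x)=\exp\Big(\frac{\ell_0}2+\sum_{k\ge1}\ell_kx^k\Big).$$
*Let $\mathbb A=\{r<|x|<1\}$. Suppose that the functions $A_j$ are holomorphic near $\overline{\mathbb A}$, bounded in $L^2(|\nu|)$, and bounded in $L^2(\{|x|=r\})$.*

*(i) The $A_j$ are locally uniformly bounded in $\mathbb A$. If they are holomorphic near $\overline{\mathbb D}$, the first bound alone makes them locally uniformly bounded in $\mathbb D$.*

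*(ii) Suppose that $A_j\to A$ in $\mathbb A$, that $B=\sum_{k\in\mathbb Z}B_kx^k$ is holomorphic in $\mathbb A$, and that $\int A_j\xi^k\,d\nu\to B_k$ for every $k\in\mathbb Z$. Then $AD_\nu$ extends holomorphically to $r<|x|<1/r$, and*
$$(AD_\nu)(1/x)=(B/D_\nu)(x),\qquad x\in\mathbb A.$$

*Proof.* Let $\mathsf H$ denote the Herglotz integral, and regard $\theta$ as a function on the circle. Then $D_\nu=D_0D_1$, where
$$D_0=\exp\tfrac12\mathsf H[\log|\nu'|],\qquad D_1=\exp\tfrac i2\mathsf H[\theta].$$
The function $D_0\in H^2$ is outer, with $|D_0|^2=|\nu'|$. Since $\log\nu'$ is even, $D_\nu(\xi)D_\nu(\bar\xi)=\nu'(\xi)$ a.e.

Write $\theta$ as a real trigonometric polynomial plus $\theta_1$, with $\|\theta_1\|_\infty<\pi/2$. The functions $F=\exp(\pm i\mathsf H[\theta_1])$ satisfy $|F|\le C\operatorname{Re}F$, so they belong to $H^1$. Hence $D_1^{\pm1}\in H^2$.

Let $\mathcal H^s$, $s=1,2$, be the class of holomorphic functions in $\mathbb A$ whose $L^s$ means stay bounded as $|x|\to1$. The Laurent coefficients of such a function are the Fourier coefficients of its boundary function.

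(i) The Laurent coefficients $c_k$ of $A_jD_0\in\mathcal H^2$ satisfy $\sum|c_k|^2(1+r^{2k})\le C$. In the disc case, $A_jD_0$ is bounded in $H^2$. Both claims follow.

(ii) Let $\mathcal A$ be a weak limit point of $A_j$ in $L^2(|\nu|)$. Then $AD_0\in\mathcal H^2$, with boundary function $\mathcal AD_0$. Moreover, $\int\xi^k\mathcal A\,d\nu=B_k$ for all $k$.

The negative part of the Laurent series of $B$ is holomorphic in $|x|>r$. Subtract it and apply the F. and M. Riesz theorem. This gives $B\in\mathcal H^1$ and
$$B(\bar\xi)=\mathcal A(\xi)\nu'(\xi)\quad\text{a.e.}$$
In particular, $B/D_0$ has boundary values in $L^2$.

Let $O_t$ be the truncations for $1/D_0$. The functions $BO_t/D_0\in\mathcal H^1$ converge to $B/D_0$ locally uniformly in $\mathbb A$ and in $L^2$ on the circle. Hence $B/D_0\in\mathcal H^2$.

Since $D_1^{\pm1}\in H^2$, both $AD_\nu$ and $B/D_\nu$ lie in $\mathcal H^1$. Their boundary values satisfy $(AD_\nu)(\xi)=(B/D_\nu)(\bar\xi)$. So the $k$-th Laurent coefficient of one is the $(-k)$-th of the other, which is the assertion. ∎

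## 3. Weighted Hankel operators

Fix $r_0<1$ with $\Delta\cup Z\subset\{|z|<r_0\}$. For $F$ holomorphic in $\mathbb D$, put
$$\mathcal L(F)=\frac1{2\pi i}\oint_{|t|=r_0}Ff\,dt,\qquad \mathcal CF(z)=\frac1{2\pi i}\oint_{|t|=r_0}\frac{(Ff)(t)}{z-t}\,dt\quad(|z|>r_0).$$
These have the following properties.

* If $q$ divides $F$, then $\mathcal L(F)=\int F\,d\mu$.
* $\mathcal CF=\int F\,d\mu/(z-t)+P_F/q$ with $\deg P_F<m$. This continues $\mathcal CF$ to the complement of $\Delta\cup Z$.
* $Ff-\mathcal CF$ is holomorphic in $\mathbb D$ and bounded by $C_F(1+|F|)$. So it lies in $N^+$ if $F$ does.

Let $W$ be holomorphic and zero-free in $\mathbb D$. Then $\Gamma_Wu=\mathcal C(Wu)$ is the compact Hankel operator on $H^2$ with symbol $\mathcal CW$. The antilinear operator $Ku=(\Gamma_Wu)^\dagger$ satisfies $\langle v,Ku\rangle=\mathcal L(Wuv)$, which is symmetric in $u$ and $v$.

The operator $K$ is injective: if $Ku=0$, the choice $v=\phi qu^\#$ and (1) give $\int|u|^2d|\mu|=0$. Takagi's decomposition therefore gives an orthonormal basis $u_k=u_k^W$ of $H^2$ and singular values $s_k=s_k(W)>0$, with $s_0\ge s_1\ge\cdots$, such that
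$$\mathcal C(Wu_k)=s_ku_k^\dagger,\qquad\text{equivalently}\qquad\mathcal L(Wu_kv)=s_k\langle v,u_k\rangle\quad(v\in H^2). \tag{9}$$
In particular, each $u_k$ is holomorphic near $\overline{\mathbb D}$.

**AAK theorem** ([AAK]; [Pe, §4.1]). *The function $\mathcal CW$ has a unique best $L^\infty$ approximant in $H_n^\infty$, and the error function is $s_nu_n^\dagger/u_n$. If $s_n$ is simple, the Toeplitz operator with this error as symbol has index $2n+1$.*

Thus, if $s_n$ is simple and $u_n$ has no zeros on $\mathbb T$, then $u_n$ has exactly $n$ zeros in $\mathbb D$.

Now let $W$ be outer, and define $N_n^+$ like $H_n^p$, with $N^+$ in place of $H^p$. The map $g\mapsto Wg-(Wf-\mathcal CW)$ is a bijection of $N_n^+$, and $N_n^+\cap L^p=H_n^p$. So the AAK theorem gives
$$s_n(W)=\min_{g\in N_n^+}\|W(f-g)\|_\infty,\quad\text{attained only at}\quad g_n^W=f-\frac{s_nu_n^\dagger}{Wu_n}. \tag{10}$$

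A *compact family* means a set of zero-free holomorphic functions on $\mathbb D$ that is compact under locally uniform convergence.

**Proposition 6.** *The following holds uniformly for $W$ in a compact family. For large $n$, $s_n(W)$ is simple, and $u_n^W$ has $n$ zeros in $\mathbb D$ and none on $\mathbb T$. Moreover,*
$$s_n(W)=(2+o(1))|M_W|\rho^{2(n-m)},\qquad u_n^W=(1+o(1))\,\alpha\,Gb\,\varphi^{n-m}/S_W \tag{11}$$
*locally uniformly in $\Omega\setminus(Z\cup Z^*)$, where $\alpha=\alpha_{n,W}$ satisfies $\bar\alpha^2=M_W/|M_W|$.*

*Proof.* It suffices to take $W_j\to W$ and $n_j\to\infty$, and to prove the assertions along a subsequence. Write $s=s_{n_j}(W_j)$ and $u=u_{n_j}^{W_j}$.

Restricting $\Gamma_{W_j}$ to $z^{n_j}H^2$ shows that $s\le Cr_0^{n_j}\to0$. Choose integers $N=N_j\to\infty$ with $\kappa_j=s\rho^{-2N}\in(\rho^2,1]$, and assume $\kappa_j\to\kappa>0$. Put
$$y_j=\frac u{Gb\varphi^N},\qquad\text{so that}\qquad y_j^*=\frac{bu^\dagger\varphi^N}{G^\dagger}.$$
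Both $by_j$ and $y_j^*$ are holomorphic on $\overline{\mathbb D}\setminus\Delta$. In the coordinate $x=\rho/\varphi$, both have mean square $1$ on $|x|=\rho$. Let $\nu$ be the lift of $WG^2b^2\mu$ by $\chi$. Its coefficients $\ell_k$ are those in (2).

*Step 1: compactness.* Take $v=\phi qu^\#$ in (9), with $\phi$ from (1) for $F=qW$. This gives
$$\int|u|^2d|\mu|\le Cs\le C\rho^{2N}.$$
So $y_j$ is bounded in $L^2(|\nu|)$. By Lemma 5(i), $by_j$ is locally bounded in $\mathbb D\setminus\Delta$.

Write $y_j^*=\sum B_{j,k}x^k$, and take $v=Gb\,(x^{N+k}+x^{-N-k})$ in (9). By symmetry of the lift, the left side is $2\rho^N\int(W_j/W)y_j\xi^kd\nu$. The right side is
$$\frac s{2\pi i}\oint_{\mathbb T}vu^\dagger dz=\frac{s\rho^{-N}}{2\pi i}\oint_{\mathbb T}(x^{2N+k}+x^{-k})\,y_j^*\,\frac{d\varphi}\varphi .$$
Therefore
$$2\int\frac{W_j}W\,y_j\,\xi^k\,d\nu=\kappa_j\,(B_{j,k}+B_{j,-2N-k}),\qquad k\in\mathbb Z. \tag{12}$$
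The normalization on $|x|=\rho$ gives $|B_{j,k}|\le\rho^{|k|}$ for $k\le0$. Then (12) gives $|B_{j,k}|\le C$ for $k\ge0$. So $y_j^*$ is locally bounded in $\mathbb D\setminus\Delta$.

By reflection, and by the maximum principle near $\mathbb T$, $y_j$ is locally bounded in $\Omega\setminus Z$. Pass to a limit $y$. It has mean square $1$ on $|x|=\rho$.

*Step 2: $y$ is holomorphic at $Z$.* By (9), the function
$$\varphi^{-N}(W_juf-su^\dagger)=W_jG\,(bf)\,y_j-\kappa_jx^{2N}G^\dagger y_j^*/b$$
is holomorphic in $\mathbb D\setminus\Delta$. On small circles around the points of $Z$, it converges to $WG(bf)y$. This limit is therefore holomorphic at $Z$. Since $bf$ is holomorphic and nonzero at each point of $Z$, $y$ is holomorphic in $\Omega$.

*Step 3: identification of $y$.* Apply Lemma 5(ii), with $r$ close to $1$, to $A_j=2(W_j/W)y_j$ and $B=\kappa y^*$. Its hypothesis follows from (12). We obtain
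$$2(yD_\nu)(1/x)=\kappa\,(y^*/D_\nu)(x).$$
Since $\delta_k-\rho^{2k}\bar\delta_k=\ell_k$, we have
$$R:=\frac{S_W}{D_\nu}=\exp\Big(-\frac{\ell_0}2+\sum_{k\ge1}\rho^{2k}\bar\delta_k(x^k-x^{-k})\Big).$$
This function is holomorphic across $|x|=1$, and $R(x)R(1/x)=1/M_W$. Hence $Y=yS_W$ extends across $|x|=1$ and satisfies
$$2M_WY(1/x)=\kappa Y^*(x).$$
In the coordinate $x$, reflection in $\mathbb T$ is $x\mapsto\rho^2/\bar x$. So the Laurent coefficients of $Y$ satisfy
$$2M_WY_k=\kappa\rho^{2k}\,\overline{Y_k}.$$
As $Y\not\equiv0$, exactly one coefficient is nonzero. Its index $k$ is determined by $\kappa\rho^{2k}=2|M_W|$. Thus $Y=\alpha\varphi^{-k}$, with $|\alpha|=1$ and $\bar\alpha^2=M_W/|M_W|$. This proves (11) with $N-k$ in place of $n_j-m$.

*Step 4: the index.* Suppose that $s$ were multiple for infinitely many $j$. Apply Steps 1–3 to two orthonormal solutions of (9). They have the same $N$, $\kappa$ and $k$, so the modulus of their inner product tends to $1$. This is impossible, so $s$ is simple.

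For large $j$, $u$ has no zeros on $\mathbb T$ and has winding number $m+N-k$ there. The AAK theorem gives $m+N-k=n_j$. ∎

Consequently, for all $k\ge0$, all $W$ in a compact family, and $z$ in a compact subset of $\overline{\mathbb D}\setminus(\Delta\cup Z)$,
$$C^{-1}\rho^{2k}\le s_k\le C\rho^{2k},\qquad |u_k|\le C|\varphi|^k,\qquad |u_k^\dagger|\le C|\varphi|^{-k}. \tag{13}$$
For large $k$ this is (11). For bounded $k$ it follows from the monotonicity of $s_k$ and from $u_k^\dagger=\mathcal C(Wu_k)/s_k$.

## 4. Proof of Theorem 1(a) and (b)

### The upper bound

Let $g=g_n^{W_p}$. By (10) and (11), $f-g=(1+o(1))\mathcal E_n$ on $\{1\le|\varphi|\le R_0\}$ for some $R_0>1$. As in the Carathéodory–Fejér method [T], keep only the sum $g_-$ of the principal parts of $g$ in $\mathbb D$. For $|z|\le1$,
$$(g-g_-)(z)=\frac1{2\pi i}\oint_{|\varphi|=R_0}\frac{(g-f)(\zeta)}{\zeta-z}\,d\zeta=O(\varepsilon_nR_0^{-2n}).$$
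Hence $|f-g_-|=(1+o(1))\varepsilon_n|G|^{2/p}$ uniformly on $\mathbb T$. The function $g_-$ is rational of degree at most $n$, so this proves both upper bounds in (a).

### The lower bound

Let $g_n\in H_n^p$ satisfy $\|f-g_n\|_p\le(1+o(1))\varepsilon_n$. We claim that there are outer functions $W_n$, converging locally uniformly to $W_p$, such that
$$\|W_n(f-g_n)\|_\infty=\|f-g_n\|_p=(1+o(1))\,s_n(W_n). \tag{14}$$
Since $s_n(W_n)=(1+o(1))\varepsilon_n$, applying this to near-minimizers completes (a).

For $p=\infty$, take $W_n=1$. For $p<\infty$, put $F_n=|W_p(f-g_n)/\varepsilon_n|^p$, so that $\int F_n\,d\omega_{\mathbb T}\le1+o(1)$. We first show that
$$\liminf\int\log F_n\,d\omega_{\mathbb T}\ge0 .$$
If not, there is $c>0$ such that, along a subsequence, we can choose $t_n\in(0,1)$ with $\int\log(F_n+t_n)\,d\omega_{\mathbb T}=-c$. These logarithms are bounded in $L^1$. So the outer functions $\tilde W_n$ with modulus $|W_p|(F_n+t_n)^{-1/p}$ lie in a compact family. By (10), $s_n(\tilde W_n)\le\varepsilon_n$. By (8) and (11), $s_n(\tilde W_n)=(1+o(1))e^{c/p}\varepsilon_n$. This is a contradiction.

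It follows that $\int\Phi(F_n)\,d\omega_{\mathbb T}\to0$, where $\Phi(t)=t-1-\log t\ge0$. Since $|t-1|+|\log t|\le C(\Phi+\sqrt\Phi)$, we get $F_n\to1$ and $\log F_n\to0$ in $L^1$. In particular, $\|f-g_n\|_p=(1+o(1))\varepsilon_n$.

Let $G_n$ be the outer function with $|G_n|^2=|f-g_n|^p/\|f-g_n\|_p^p$. Then $\log|G_n/G|\to0$ in $L^1$, and $W_n=G_n^{-2/p}$ satisfies (14).

### Strong asymptotics

Let $s_k,u_k$ belong to $W_n$. Since $s_{n-1}/s_n\to\rho^{-2}>1$, (10) and (14) show that $g_n$ has exactly $n$ poles for large $n$. Let $\beta_n$ be their Blaschke product.

By counting dimensions, there is a unit vector $U=\sum_{k=0}^nc_ku_k$ divisible by $\beta_n$, with $c_n\ge0$. Then
$$W_n(f-g_n)U=\sum_{k=0}^nc_ks_ku_k^\dagger+X,\qquad X=\big(W_nUf-\mathcal C(W_nU)\big)-W_ng_nU.$$
The function $X$ lies in $N^+$ and is bounded on $\mathbb T$, so $X\in H^2$. Orthogonality and (14) give
$$\sum_{k\le n}|c_k|^2s_k^2+\|X\|_2^2\le(1+o(1))s_n^2 .$$
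Subtract $s_n^2\sum|c_k|^2=s_n^2$ and use the gap between $s_{n-1}$ and $s_n$. This yields
$$\sum_{k<n}|c_k|^2s_k^2+\|X\|_2^2=o(s_n^2),\qquad c_n\to1 .$$
By (13), on compact subsets of $\overline{\mathbb D}\setminus(\Delta\cup Z)$,
$$|U-c_nu_n|\le o(1)\sum_{k<n}\rho^{2(n-k)}|\varphi|^k=o(|\varphi|^n).$$
On compact subsets of $\mathbb D\setminus(\Delta\cup Z)$, where $|\varphi|<1$,
$$\Big|\sum_{k<n}c_ks_ku_k^\dagger+X\Big|\le o(s_n)\sum_{k<n}|\varphi|^{-k}=o(s_n|\varphi|^{-n}).$$
So $U=(1+o(1))u_n$ and $f-g_n=(1+o(1))s_nu_n^\dagger/(W_nu_n)$ on the respective sets. Substituting (11) gives (4).

By Rouché's theorem, $U$ has exactly $n$ zeros in $\overline{\mathbb D}$. Hence $U/\beta_n$ is zero-free there, and its modulus on $\mathbb T$ is $(1+o(1))|G|$. Up to a unimodular factor, it therefore converges to $G$ locally uniformly in $\mathbb D$. This gives (5) inside $\mathbb D$. Reflection gives it outside $\overline{\mathbb D}$. Since $U$ has no zeros in a fixed annulus $r\le|z|\le1$, the maximum principle gives it near $\mathbb T$. ∎

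## 5. Proof of Theorem 1(c)

All arguments here and in §4 apply along arbitrary subsequences. We first show that best approximants, and critical points when $p\ge2$, satisfy for large $n$
$$g_n=g_n^{W_n},\qquad W_n=G_n^{-2/p},\qquad |G_n|=|u_n^{W_n}|\ \text{ on }\mathbb T, \tag{15}$$
with $G_n$ outer and the $W_n$ in a compact family.

### Best approximants

For $p=\infty$, (15) follows from (10). For $p<\infty$, take $G_n$ and $W_n$ from §4.

For any outer $\tilde G$ with $\|\tilde G\|_2=1$, the approximant (10) with weight $\tilde G^{-2/p}$ belongs to $H_n^p$ and has $L^p$ error $s_n(\tilde G^{-2/p})$. Thus
$$s_n(W_n)\le\|W_n(f-g_n)\|_\infty=\sigma_{n,p}\le s_n(\tilde G^{-2/p}).$$
Taking $\tilde G=G_n$ shows that $g_n=g_n^{W_n}$. It also follows that, for every polynomial $L$, the function
$$t\mapsto s_n(W_ne^{tL})\,\|G_ne^{-ptL/2}\|_2^{2/p}\qquad(t\in\mathbb R)$$
is minimal at $t=0$.

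Since $s_n$ is simple, the first factor has derivative $\operatorname{Re}\mathcal L(W_nLu_n^2)=s_n\int\operatorname{Re}L\,|u_n|^2d\lambda$ at $0$. The second has derivative $-\int\operatorname{Re}L\,|G_n|^2d\lambda$. As $L$ is arbitrary, $|u_n|=|G_n|$ on $\mathbb T$.

### Critical points

Assume (6), and put $O=G_n^{1-2/p}$. Then
$$\mathcal L(\beta OF)=\sigma\int F\,\overline{\beta IG_n}\,d\lambda\qquad(F\in H^2). \tag{16}$$
Using truncations, (16) extends to all $F\in N^+$ with $FG_n\in L^1$.

Take $F=\phi q\beta^\#(O^\#/O)^{1/2}$, with $\phi$ from (1) for the function $q$. On $\mathbb T$,
$$|FG_n|\le C|G_n^\#|^{1/2-1/p}|G_n|^{1/2+1/p}.$$
Since $p\ge2$, Hölder's inequality bounds the $L^1$ norm of this by $C$. On $\Delta$ we have $\beta OF=\phi q|\beta^2O|$. Therefore
$$\int|\beta^2O|\,d|\mu|\le C\sigma .$$

Next take $F=\beta/(z-\cdot)$ in (16), with $|z|>1$. This gives
$$(IG_n)^\dagger=\frac{\mathcal C(\beta^2O)}\sigma=\frac1\sigma\int\frac{\beta^2O\,d\mu}{z-t}+\frac{P_n}q,\qquad\deg P_n<m .$$
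The integral term is locally uniformly bounded off $\Delta$. The left side has $L^2$ norm $1$, so the polynomials $P_n$ are bounded too. Hence the functions $IG_n$ are uniformly bounded in a fixed disc of radius greater than $1$, and their limit points have norm $1$.

Since $|G_n|\ge|IG_n|$ in $\mathbb D$, no limit point of $G_n$ vanishes identically. By Hurwitz's theorem, the functions $W_n=G_n^{-2/p}$ lie in a compact family.

Also $\sigma\to0$. Otherwise, along a subsequence, $\beta IG_n=(\mathcal Cv)^\dagger/\sigma$ would be bounded in a larger disc, with norm $1$ and at least $n$ zeros in $\mathbb D$. This contradicts Hurwitz's theorem.

Let $K$ be the antilinear operator for $W_n$. Identity (16), applied to $F$ and to $IF$, says that
$$K(\beta G_n)=\sigma\beta IG_n,\qquad K(\beta IG_n)=\sigma\beta G_n.$$
So $\beta G_n$ is an eigenvector of $K^2$, and $\sigma=s_k(W_n)$ for some $k$. By (13), $k\to\infty$. Hence $s_k$ is simple and $\beta G_n$ is a unimodular multiple of $u_k$. Counting zeros gives $k=n$, and (15) follows.

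### Consequences of (15)

By (11), $|G_n|=(1+o(1))|G|$ uniformly on $\mathbb T$. So $W_n\to W_p$ and $\|f-g_n\|_p=s_n(W_n)=(1+o(1))\varepsilon_n$. Thus part (b) applies.

By (10), the $n$ poles of $g_n$ are zeros of $u_n$. So $G_n$ is a unimodular multiple of $u_n/\beta_n$. Then (5), (11) and the maximum principle give $G_n/G\to1$ uniformly on $\overline{\mathbb D}$. Now (10) and (11) give (4) up to $\mathbb T$.

### Uniqueness

For $p=\infty$ the weight in (15) is $1$, so assume $p<\infty$. Suppose that, for infinitely many $n$, there are two solutions of (15) as above, with weights $W=G_n^{-2/p}$ and $\tilde W=\tilde G_n^{-2/p}\ne W$. Put
$$\delta=\big\|\log|\tilde W/W|\big\|_1,\qquad L=\delta^{-1}\log(\tilde W/W),\qquad W^t=We^{tL}.$$
The moduli $|G_n|$ and $|\tilde G_n|$ tend uniformly to $|G|$ on $\mathbb T$. Hence
$$0<\delta\le C\,\big\||\tilde G_n|^2-|G_n|^2\big\|_1\to0 . \tag{17}$$
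The function $L$ is the Herglotz integral of a function of $L^1$ norm $1$. So the weights $W^t$, for complex $|t|\le1$ and all $n$, lie in one compact family.

Let $s_k,u_k$ belong to $W$, and put $\Sigma=\operatorname{diag}(s_k)$ and $\mathbf A(t)=\big(\mathcal L(W^tu_ku_l)\big)_{k,l}$. Fix $r\in(\rho,1)$ such that the curve $|\varphi|=r$ surrounds $Z$. For $l\ge k$, (9) and (13) give
$$|(\mathbf A(t)-\Sigma)_{kl}|=\frac{s_l}{2\pi}\Big|\oint_{|\varphi|=r}(e^{tL}-1)u_ku_l^\dagger\,dz\Big|\le C|t|\,s_lr^{k-l}\le C|t|\sqrt{s_ks_l}\,(\rho/r)^{l-k}.$$
By symmetry and Schur's test, $\mathbf A(t)-\Sigma$ equals $\Sigma^{1/2}X(t)\Sigma^{1/2}$ with $\|X(t)\|\le C|t|$. Consider
$$\mathbf H(t)=\begin{pmatrix}0&\overline{\mathbf A(\bar t)}\\ \mathbf A(t)&0\end{pmatrix}=\mathbf H_0+|\mathbf H_0|^{1/2}\mathbf X(t)|\mathbf H_0|^{1/2},\qquad\|\mathbf X(t)\|\le C|t|,$$
where $\mathbf H_0=\mathbf H(0)$. This family is holomorphic in $t$. For real $t$ it is self-adjoint, with eigenvalues $\pm s_k(W^t)$.

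On the circle $|\zeta-s_n|=\frac12(1-\rho^2)s_n$, (11) shows that $\mathbf R_0=(\zeta-\mathbf H_0)^{-1}$ satisfies
$$\big\||\mathbf H_0|^a\mathbf R_0\big\|\le Cs_n^{a-1}\qquad(a=0,\tfrac12,1).$$
Hence there is $t_0>0$, independent of $n$, such that for $|t|\le t_0$ the series
$$(\zeta-\mathbf H(t))^{-1}=\mathbf R_0+\sum_{i\ge0}\mathbf R_0|\mathbf H_0|^{1/2}\,\mathbf X\,(|\mathbf H_0|\mathbf R_0\mathbf X)^i\,|\mathbf H_0|^{1/2}\mathbf R_0$$
converges and has norm at most $C/s_n$. The Riesz projection $\mathbf P(t)$ for this circle is therefore holomorphic, of rank one, and bounded independently of $n$. For real $t$, by continuity, it is the eigenprojection for $s_n(W^t)$. The first component of the corresponding unit eigenvector represents $u_n^{W^t}/\sqrt2$.

Let $\Psi=\operatorname{sign}(|\tilde G_n|^2-|G_n|^2)$. Let $\mathbf T$ act as the Toeplitz operator with symbol $\Psi$ on the first component, and as $0$ on the second. The functions
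$$\Theta_n(t)=2\operatorname{tr}(\mathbf T\mathbf P(t))-\int\Psi|G|^2d\lambda$$
are holomorphic and uniformly bounded for $|t|<t_0$. For real $t$, (11) gives
$$\Theta_n(t)=\int\Psi\big(|u_n^{W^t}|^2-|G|^2\big)\,d\lambda\to0 .$$
By Vitali's theorem, $\Theta_n'\to0$ uniformly near $0$. Since $W^0=W$ and $W^\delta=\tilde W$, (15) yields
$$\big\||\tilde G_n|^2-|G_n|^2\big\|_1=\Theta_n(\delta)-\Theta_n(0)=o(\delta).$$
This contradicts (17). So, for large $n$, all best approximants and (when $p\ge2$) all critical points have the same weight, and they coincide by (15). ∎

## 6. Proof of Theorem 2

We now use $x=\psi(z)$. Let $a_1,\dots,a_{2n}$ be the images of the nodes, and put $V_n(x)=\prod(1-a_jx)$. Normalize $v_n$ so that $v_n=V_n(x)V_n(1/x)$. Then $r_n=x^{2n}V_n(1/x)/V_n(x)$.

On $|x|=1$ we have $|r_n|=|V_n^\#/V_n|$ and $r_n(\xi)r_n(\bar\xi)=1$. So (N) implies that $|V_n|^2\asymp|v_n|$ on the circle and that $|V_n^\#/V_n|\le C$ in the disc. It also implies that the Blaschke products $\mathsf b_n=\prod\frac{x-\bar a_j}{1-a_jx}$ tend to $0$ locally uniformly. Hence so does $r_n=\mathsf b_n^\#V_n^\#/V_n$.

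For an admissible scheme of [Y], the $a_j$ stay in a compact subset of $\mathbb D$, and $\sum|\bar a_j-a_{\pi(j)}|\le C$ for some permutation $\pi$. Then $\log(V_n/V_n^\#)$ is uniformly bounded in a disc of radius greater than $1$. Since $v_n/\bar v_n=(V_n/V_n^\#)(\xi)\,(V_n/V_n^\#)(\bar\xi)$ on the circle, (N) holds.

*Step 1: for each fixed $l\ge1$, there are polynomials $T_n$ of degree at most $2n-l$ such that $\tau_n=T_n/V_n\to1$ uniformly on $\overline{\mathbb D}$.*

The space $H^2\ominus\mathsf b_nH^2$ consists of the functions $T/V_n$ with $\deg T<2n$. The projection of $x^k$ onto it is $x^k-\mathsf b_n\mathbb P_+(\bar{\mathsf b}_nx^k)$. This tends uniformly to $x^k$, because each Taylor coefficient of $\mathsf b_n$ tends to $0$. So some linear combination of the projections with $k<l$ equals $x^{l-1}+O(x^l)$ at $0$ and tends uniformly to $x^{l-1}$. Divide it by $x^{l-1}$.

*Step 2: the limit problem.* Put $N=n-m$. The function $R_n=q(q_nf-p_n)/v_n$ is holomorphic off $\Delta$ and is $O(z^{-N-1})$ at infinity. Cauchy's formula gives
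$$R_n(z)=\int\frac{qq_n}{v_n}\frac{d\mu(t)}{z-t},\qquad\int t^k\,\frac{qq_n}{v_n}\,d\mu=0\quad(0\le k<N).$$
Normalize $q_n$ by $\int|q_n|^2|v_n|^{-1}d|\mu|=1$. Let $\nu$ be the lift of $q\mu$ by $J$, and set
$$A_n=x^nq_n/V_n,\qquad B_n=x^{-N}wR_nV_n,\qquad d\nu_n=q_n\,d\nu/v_n .$$
The $A_n$ are holomorphic near $\overline{\mathbb D}$ and bounded in $L^2(|\nu|)$. Also $\int\xi^kd\nu_n=0$ for $|k|<N$.

The expansion $w(z)/(z-J(\xi))=\sum_{k\in\mathbb Z}x^{|k|}\xi^k$ and the symmetry of $\nu_n$ give
$$wR_n=2x^N\int\frac{\xi^N\,d\nu_n}{1-x\xi}.$$
If $\deg T_n<2N$, then $(T_n(x)-T_n(\bar\xi))/(1-x\xi)$ is a linear combination of $\bar\xi,\dots,\bar\xi^{2N-1}$. These are annihilated by $\xi^Nd\nu_n$. Hence
$$\tau_n(x)B_n(x)=2\int\frac{\tau_n(\bar\xi)\,\xi^{-m}A_n(\xi)}{1-x\xi}\,d\nu .$$
Similarly, $\int\tau_n(\bar\xi)\xi^{-k-m}A_n\,d\nu=0$ whenever $k\ge1$ and $\deg T_n+k<2N$.

By Step 1 and Lemma 5(i), every subsequence has a further subsequence along which $A_n\to A$ and $B_n\to B$ locally uniformly in $\mathbb D$. By the last two identities, $2\int\xi^{k-m}A_n\,d\nu$ tends to the $k$-th Laurent coefficient of $B$, for every $k\in\mathbb Z$. Lemma 5(ii), applied to $2x^{-m}A_n$, gives
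$$2x^m(AD_\nu)(1/x)=(B/D_\nu)(x).$$
The right side is holomorphic in $\mathbb D$. So $AD_\nu$ is a polynomial of degree at most $m$.

*Step 3: the poles.* Multiply $v_nR_n=q_n\,qf-qp_n$ by $x^n/V_n$. This shows that $A_n\,qf-r_nB_n/(x^mw)$ is divisible by $q$ near $\psi(Z)$. Since $r_n\to0$ and $qf\ne0$ on $Z$, the function $A$ vanishes on $\psi(Z)$ with at least the multiplicities of $q$.

Write $q=c_q^2\,Q(x)Q(1/x)$ with $Q=\prod(1-\psi(\eta)x)$. Then $D_\nu=c_qQD$ for a suitable sign of $c_q$, and $x^mq=c_q^2Q^2r_q$. Step 2 now forces
$$A=c\,r_q/D,\qquad B=2c\,c_q^2Q^2D$$
for some constant $c$.

*Step 4: $c\ne0$.* By (N), we may assume that $|v_n|/v_n$ converges uniformly on $\Delta$. Then (1) provides a fixed polynomial $\phi$ such that, for large $n$,
$$1\le\Big|\int\phi\,|q_n|^2\frac{q\,d\mu}{v_n}\Big|=\frac1{2\pi}\Big|\oint\phi\,q_n^\#R_n\,dz\Big|=\frac1{2\pi}\Big|\oint\phi\,A_n^\#B_n\frac{V_n^\#}{V_n}\frac{dz}{x^mw}\Big|.$$
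The contour is $|\psi|=1/2$. If $c=0$, the right side would tend to $0$. So $c\neq0$.

Finally,
$$\frac{w(f-\Pi_n)}{r_n}=\frac{B_n}{x^mqA_n}\longrightarrow\frac{2D^2}{r_q^2}.$$
The limit does not depend on the subsequence, which proves (7). Hurwitz's theorem, applied to $A_n\to c\,r_q/D$, locates the zeros of $q_n$. Those near $\eta\in Z$ cannot cancel, because $\Pi_n\to f$ on a small circle around $\eta$. ∎

## 7. Poles and sharpness

*Proof of Corollary 3.* This pattern of poles was found by Gonchar and Suetin [GS] for analytic densities, and extended in [Y]. Translate $\eta$ to $0$, and work in a small disc where $f$ has no zeros. By (5) or Theorem 2, exactly $l$ poles lie in this disc, and they tend to $0$. Let $\pi_n$ be the monic polynomial with these zeros.

The function $\Lambda_n=\pi_n(f-g_n)/f$ is holomorphic in the disc, and $\Lambda_n\equiv\pi_n\pmod{z^l}$. The function $z^l\mathcal E_n/f$ is holomorphic and zero-free there. The relation $\Lambda_n=(1+o(1))z^l\mathcal E_n/f$ holds on the boundary, hence inside. So $\Lambda_n$ is zero-free, tends to $0$, and satisfies $\Lambda_n(0)=(1+o(1))C_n$.

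Carathéodory's inequality, applied to $-\log\Lambda_n$, gives
$$\big|\log(\Lambda_n(z)/\Lambda_n(0))\big|\le C|z|\log(1/|C_n|)$$
near $0$. Choose $t_n$ with $t_n^l=C_n$. Then $\Lambda_n(t_nz)/C_n\to1$ locally uniformly in $\mathbb C$. Comparing Taylor coefficients gives $\pi_n(t_nz)/C_n\to z^l+1$, which is the claim. The proof for $\Pi_n$ is the same. ∎

*Proof of Proposition 4.* Suppose that (S1) fails. For $\delta>0$ put $\mu_\delta=|\mu|+\delta\omega\in\mathcal S$, and let $\iota:H^2\to L^2(\mu_\delta)$ be restriction. Write $s_k(\mu)$ for the Hankel singular values of the Cauchy transform of $\mu$.

The $s_k(\mu)$ are the singular values of $\iota^*\mathsf m\,\iota$, where $\iota^*$ is the adjoint and $\mathsf m$ is multiplication by $d\mu/d\mu_\delta$, a contraction. Likewise, the $s_k(\mu_\delta)$ are those of $\iota^*\iota$. Horn's inequality $\prod_{k<n}s_k(AB)\le\prod_{k<n}s_k(A)s_k(B)$ gives
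$$\prod_{k<n}s_k(\mu)\le\prod_{k<n}s_k(\mu_\delta).$$
Taking geometric means and applying (11) to $\mu_\delta$, we obtain
$$\liminf\rho^{-2n}s_n(\mu)\le2\exp\int\log\big(\gamma^{-1}G\,(|\dot\mu|+\delta)\big)\,d\omega_\Delta .$$
The right side tends to $0$ with $\delta$. Since $\sigma_{n+m,p}\le s_n(\mu)$ by the AAK theorem, the first assertion follows.

For the second, take $d\mu=t\,d\omega$ on $[-\frac12,\frac12]$, and $m=0$. Then (S1) holds, and $|\theta-\pi/2|=\pi/2$. The function $f=z/w-1$ is even.

By AAK uniqueness, its best $L^\infty$ approximants are even, so they have an even number of poles. Thus $\sigma_{2k+1,\infty}=\sigma_{2k,\infty}$, which is incompatible with Theorem 1(a). Similarly, the classical Padé approximant of degree $k$ in the variable $z^2$ satisfies the defining conditions of both $\Pi_{2k}$ and $\Pi_{2k+1}$. Since $r_n=\psi^{2n}$ in this case, (7) fails. ∎
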